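# Computational Landscape of Nash Welfare within Exact EFX Allocations

Claude

*Autonomous unpublished manuscript*

## Abstract

Envy-freeness up to any good (EFX) is compatible with high Nash social welfare when some goods may stay unallocated. For subadditive valuations, some partial EFX allocation always retains half of the optimal Nash welfare. Beyond additive valuations, however, the known polynomial-time algorithms retain a constant fraction only after weakening EFX to 1/2-EFX or to EF1. We determine how much Nash welfare an efficient algorithm must give up when it converts a given allocation into an *exactly* EFX one.

1. For $n$ subadditive agents, a strongly polynomial algorithm loses a factor of at most $3^{1-1/n}$.
2. This factor is optimal for every $n\ge2$. Any smaller factor is PLS-hard to achieve and needs exponentially many value queries. Thus the optimal constant is 3 for computation, although it is 2 for existence.
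3. For submodular and XOS valuations, we achieve the factor $2+\epsilon$ in time $2^{O(1/\epsilon)}\mathrm{poly}(n,m)$. The constant 2 is optimal, and for XOS valuations so is the exponential dependence on $1/\epsilon$.
4. Finding an EFX allocation with bounded charity is PLS-hard, already for two identical subadditive agents.

## 1 Introduction

A rule for dividing $m$ indivisible goods among $n$ agents should be fair, produce high welfare, and run quickly. This paper studies whether all three are possible when the value of a bundle need not be the sum of the values of its goods.

**Fairness.** An allocation is *envy-free up to any good* (EFX) if no agent prefers a proper subset of another agent's bundle to her own [CKM+19]. Complete EFX allocations can fail to exist for submodular valuations [AMM+26]. Exact EFX in this setting therefore requires that some goods may remain unallocated. A welfare guarantee is then essential, since the empty allocation is EFX.

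**Nash welfare.** The *Nash social welfare* (NSW) is the geometric mean of the agents' values. Caragiannis, Gravin and Huang [CGH19] showed that additive valuations admit a partial EFX allocation with half of the optimal NSW, and that one half is best possible. Barman and Suzuki [BS24] extended this existence theorem to subadditive valuations.

**Computing such an allocation.** Without fairness constraints, NSW has constant-factor approximations for submodular valuations [GHL+23] and, with demand queries, for subadditive valuations [DLRV24]. It remains to make their output fair. For these classes, the known polynomial-time conversions reach only 1/2-EFX [GHL+23, FMP24] or envy-freeness up to one good (EF1) [BS24]. To our knowledge, no polynomial-time algorithm was known to combine exact EFX with any constant fraction of the optimal NSW, even for submodular valuations. We settle the following question.

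> *Beyond additive valuations, can exact EFX and a constant fraction of the Nash welfare be achieved in polynomial time, and what is the best constant?*

## 2 Our Results

An *$\alpha$-conversion* turns any given allocation into an EFX allocation whose NSW is smaller by a factor of at most $\alpha$. Table 1 summarizes the factors.

| Valuations | Best constant for existence [CGH19, BS24] | Positive results (Theorem 1) | Negative results |
|---|---|---|---|
| submodular | 2 | $2+\epsilon$ | below 2 is impossible [CGH19] |
| XOS | 2 | $2+\epsilon$ | $2+\epsilon$ needs $2^{\Omega(1/\epsilon)}$ queries (Theorem 2) |
| subadditive | 2 | $3^{1-1/n}$ | below $3^{1-1/n}$ is PLS-hard (Theorem 2) |

*Table 1: The loss in NSW under exact EFX. The first two rows take time $2^{O(1/\epsilon)}\mathrm{poly}(n,m)$, and the last is strongly polynomial.*

**Algorithms.** For submodular valuations, we can apply our conversion to the algorithm of [GHL+23], whose ratio is $3.56+\epsilon$ by [BFH+25]. For every fixed $\epsilon>0$, this gives an exactly EFX, $(7.12+\epsilon)$-approximate allocation in polynomial time with value queries. For subadditive valuations, applying it to [DLRV24] gives exact EFX and a constant ratio with demand queries.

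**Intractability.** Since $3^{1-1/n}>2$ for $n\ge3$, the existence theorem of [BS24] has no polynomial-time version, even for three agents. This is unconditional with value queries. For valuations given by circuits, it holds unless all of PLS is solvable in polynomial time. Theorem 3 gives the same conclusion for the bounded-charity theorem of [CKMS21].

**Techniques.** We build on the idea that Bu, Li, Liu, Song and Tao [BLL+25] used to bound the utilitarian price of EFX. Each bundle $O_i$ of the given allocation is treated as a separate pool, and every agent draws from a single pool. If $n_i$ agents draw from $O_i$, agent $i$ ends with at least a $1/(2n_i+1)$ fraction of her original value. The numbers $n_i$ sum to $n$, so the loss is constant on average.

Their algorithm repeatedly hands out a minimal envied set. Each step may bring a tiny gain, so its running time is pseudo-polynomial. We instead enclose bundles in larger sets, called bins, that are worth a prescribed amount to the pool's owner. We then trim all bins together, while each agent keeps her old bundle as a fallback. Some bin ends up unenvied, which forces progress in a polynomially bounded measure.

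## 3 Related Work

**EFX and welfare.** Barman and Suzuki [BS24] also work with separate pools. We use their invariant that the owner of a pool envies no bundle drawn from it. Their polynomial-time conversion achieves EF1 with loss $e^{2/e}\approx2.08$. For subadditive valuations, Garg et al. [GHL+23] achieve 1/2-EFX with loss 2, and Feldman, Mauras and Ponitka [FMP24] improve the loss to $3/2$. These weaker fairness notions allow complete allocations. For additive valuations, polynomial-time conversions to exact EFX appear in [CGH19, FMP24].

**Trimming and charity.** Removing goods from contested bundles is due to [CGH19]. Our trimming procedure follows the eviction-based formulation of [FMP24]. It adds fallback bundles, which ensure that no agent loses value. Minimal envied sets come from Chaudhury, Kavitha, Mehlhorn and Sgouritsa [CKMS21]. For monotone valuations, they find in pseudo-polynomial time an EFX allocation with *bounded charity*: fewer than $n$ goods are unallocated, and nobody envies the set of these goods.

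**Hardness of EFX.** Finding a *complete* EFX allocation for two identical submodular agents takes exponentially many value queries [PR20] and is PLS-complete [GHH25]. Our lower bounds start from the same local search problem and use the valuation of [PR20] as a component. The additional task is to prevent an algorithm from avoiding the search by discarding goods.

## 4 Preliminaries

Let $N=[n]$ be the agents and $M$ a set of $m$ goods. Each valuation $v_i:2^M\to\mathbb R_{\ge0}$ is monotone, has $v_i(\emptyset)=0$, and is accessed by value queries. A valuation $v$ is

- *subadditive* if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$;
- *XOS* if it is a maximum of nonnegative additive functions;
- *submodular* if the marginal value of a good does not increase as the set grows.

Submodular valuations are XOS, and XOS valuations are subadditive [LLN06].

An *allocation* $\mathcal A=(A_1,\dots,A_n)$ consists of pairwise disjoint bundles, which need not cover $M$. Agent $i$ *envies* a set $S$ if $v_i(S)>v_i(A_i)$.

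**Definition 1.** An allocation $\mathcal A$ is *EFX* if $v_i(A_i)\ge v_i(A_j\setminus\{g\})$ for all $i,j\in N$ and $g\in A_j$. Its *Nash social welfare* is $\mathrm{NSW}(\mathcal A)=\big(\prod_i v_i(A_i)\big)^{1/n}$.

**Problem 1 ($\alpha$-Conversion).** Given an allocation $\mathcal O=(O_1,\dots,O_n)$, find an EFX allocation $\mathcal A$ with $\mathrm{NSW}(\mathcal A)\ge\mathrm{NSW}(\mathcal O)/\alpha$.

We call $O_i$ *pool $i$* and agent $i$ its *owner*, and we write $V_i=v_i(O_i)$.

An XOS valuation has *supporting weights* on $O_i$. This is a nonnegative additive function $a_i$ with $a_i(O_i)=V_i$ and $a_i(S)\le v_i(S)$ for all $S\subseteq O_i$. For XOS valuations we assume these weights are given, which amounts to one XOS query per agent. For submodular valuations value queries suffice, since the marginal values along any ordering of $O_i$ are supporting weights.

### 4.1 Hardness of Local Search

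**Definition 2 (Kneser).** Let $f$ assign a positive integer to each $\ell$-element subset of $[2\ell+1]$. The *Kneser problem* asks for a *local maximum*: an $\ell$-set $T$ with $f(T)\ge f(T')$ for every $\ell$-set $T'$ disjoint from $T$.

**Lemma 1 ([PR20, GHH25]).** *The Kneser problem requires $2^{\Omega(\ell)}$ evaluations of $f$, for deterministic and for bounded-error randomized algorithms. It is PLS-complete when $f$ is given by a Boolean circuit.*

We may assume that $f$ is injective with values in $(0,1)$. To arrange this, replace $f(T)$ by $z/(z+1)$, where $z=2^{2\ell+1}f(T)+\sum_{x\in T}2^{x-1}$. Every local maximum of the new function is a local maximum of the old one. Our PLS-hardness statements concern valuations given by circuits.

## 5 Conversion Algorithms

This section proves our positive results. Section 5.1 gives the trimming procedure. Section 5.2 uses it for subadditive valuations, and Section 5.3 refines the algorithm for XOS valuations.

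**Theorem 1.**

1. *For subadditive valuations, Algorithm 2 runs in strongly polynomial time and makes $O(n^3(m+n)^2)$ value queries. It outputs an EFX allocation $\mathcal A$ for which there are integers $k_i\ge0$ with*
$$v_i(A_i)\ge\frac{V_i}{2k_i+1}\quad\text{for all } i,\qquad \sum_{i}k_i\le n-1.$$
*In particular, it solves $3^{1-1/n}$-Conversion.*
2. *For XOS valuations and $0<\epsilon\le1$, $(2+\epsilon)$-Conversion can be solved in time $2^{5/\epsilon}\,\mathrm{poly}(n,m)$.*

### 5.1 Trimming with Fallback Bundles

A *bin* is a possibly empty subset of a pool, labelled with that pool. The *owner* of a bin is the owner of its pool.

**Definition 3.** A *state* consists of an allocation $\mathcal A$ and pairwise disjoint bins $B_1,\dots,B_n$, with $A_j\subseteq B_j$ for every $j$, such that:

- **(S1)** $\mathcal A$ is EFX;
- **(S2)** for every $j$, the owner of $B_j$ does not envy $A_j$;
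- **(S3)** no agent $i$ envies a single good of $O_i$.

In the *initial state*, $A_i=B_i$ consists of agent $i$'s favorite good in $O_i$, and is empty if $O_i$ is. This bin is labelled with pool $i$. The three conditions clearly hold.

Algorithm 1 lets the agents compete for the bins. Each bin $b$ has a current set $Z_b\subseteq B_b$, and is *fresh*, *open* or *locked*. The sets $B_b$ themselves do not change.

> **Algorithm 1: Trim**
>
> **Input:** a state, and possibly an extra bin $B_{n+1}$ disjoint from the others.
>
> 1. Mark every bin $b$ fresh and set $Z_b\leftarrow B_b$. No agent holds a bin.
> 2. While some agent $i$ holds no bin:
>    - She chooses a most valuable set among the following *offers*, preferring type 1 in a tie.
>      - Type 1: $Z_b$, for a fresh bin $b$.
>      - Type 2: $Z_b\setminus\{g\}$, for an open bin $b$ and $g\in Z_b$.
>      - Type 3: $Z_b$, for an open bin $b$ whose owner is $i$.
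>      - Type 4: her old bundle $A_i$, in bin $b=i$.
>    - She becomes the holder of $b$, evicting any previous holder, and $Z_b$ becomes the chosen set.
>    - Bin $b$ becomes locked after a type 4 choice, and open otherwise.
> 3. Let $\sigma(i)$ be the bin held by $i$. Return the bundles $A_i'=Z_{\sigma(i)}$ and the bins $B_i'=B_{\sigma(i)}$.

**Lemma 2.** *For monotone valuations, Trim makes $O((m+n)^2)$ value queries and returns a state with the following properties.*

- *(a) $v_i(A_i')\ge v_i(A_i)$ for every $i$.*
- *(b) At least one of the bins $B_1',\dots,B_n'$ is envied by nobody in $\mathcal A'$.*
- *(c) If an extra bin was supplied, the one input bin that is left unused is envied by nobody in $\mathcal A'$.*

*Proof.* We first bound the number of steps. A locked bin $b$ is held by agent $b$ and is offered to nobody else, so it never changes again. Hence there are at most $n$ steps of type 4.

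Agent $i$ never chooses type 4 while bin $i$ is fresh, because $A_i\subseteq B_i$ and ties favor type 1. So a bin stops being fresh only through a type 1 step, and it has a holder from then on. Type 1 steps therefore increase the number of holders by one, and the other steps leave it unchanged. There are at most $n$ steps of type 1.

Each type 2 step removes a good from the union of the sets $Z_b$ over unlocked bins. This union never grows, so there are at most $m$ such steps.

After a type 3 step on bin $b$, its owner holds it, so the next step on $b$ is not of type 3. Thus, among the steps on $b$, each type 3 step directly follows one of type 1 or 2. There are at most $m+n$ steps of type 3.

The procedure therefore ends after $O(m+n)$ steps, each comparing $O(m+n)$ offers. Its last step has type 1.

We next prove the following invariant: *every holder values her current set at least as much as each of her current offers.* She chose a best offer when she took the set. By monotonicity, it suffices to show that each offer to an agent after a step is contained in an offer to her before it.

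- After a step of type 1 or 2 on bin $b$, the new offers are subsets of the new $Z_b$, which had been offered to everyone.
- A step of type 3 changes no offer.
- A step of type 4 only removes offers.

Now apply the invariant at termination. The type 4 offers give (a), and (a) preserves (S3). For bundles in open bins, the offers of types 2 and 3 give (S1) and (S2). A locked bin $b$ contains the old bundle $A_b$. For that bundle, (S1) and (S2) held in the input state, and they persist by (a).

An unused bin is still fresh and is offered to everyone, which proves (c). Finally, consider the bin taken in the last step. Just before that step it was fresh, and all other agents already held their final bundles, so none of them envies it. The last agent receives the whole bin. This proves (b). ∎

### 5.2 A Strongly Polynomial Algorithm for Subadditive Valuations

Fix a sequence $1=d_0<d_1<d_2<\cdots$. In a given state, we use the following terms.

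- The *level* $k_i$ of agent $i$ is the least $k\in\{0,\dots,n\}$ with $v_i(A_i)\ge V_i/d_k$. If there is none, then $k_i=n+1$.
- If $k_i\ge1$, her *target* is $\theta_i=V_i/d_{k_i-1}$. Thus $v_i(A_i)<\theta_i$.
- A bin $B$ of pool $i$ is *full* if $k_i\ge1$ and $v_i(B)\ge\theta_i$.
- The number of bins of pool $i$ is $n_i$, so $\sum_i n_i=n$.

Levels never rise during Trim. If a bin is full before a call to Trim and unenvied afterwards, then its owner has reached her target, and her level drops.

To *repack pool $i$ into $r\ge n_i$ bins* means to replace its bins by $r$ disjoint full bins of that pool, with its $n_i$ current bundles contained in distinct bins. The allocation is unchanged.

**Lemma 3.** *Suppose $v_i$ is subadditive, $k_i\ge1$, $r\ge\max\{n_i,1\}$ and $2r-1\le d_{k_i-1}$. Then pool $i$ can be repacked into $r$ bins with $O(m+r)$ value queries.*

*Proof.* Start with the $n_i$ bundles in pool $i$ and $r-n_i$ empty sets. By (S2), each is worth less than $\theta_i$ to agent $i$. While some set is worth less than $\theta_i$ and some good of $O_i$ lies in none of the sets, add that good to that set. By (S3) and subadditivity, every set stays below $2\theta_i$.

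Suppose some set ends below $\theta_i$. Then the $r$ sets partition $O_i$, and subadditivity gives
$$V_i<2(r-1)\theta_i+\theta_i\le d_{k_i-1}\theta_i=V_i,$$
a contradiction. ∎

> **Algorithm 2: Conversion for subadditive valuations**
>
> 1. Set $d_k=2k+1$ and start from the initial state.
> 2. While some agent $u$ has $n_u<k_u$, perform a *round*:
>    - Repack pool $u$ into $n_u+1$ bins.
>    - Call Trim on the resulting $n+1$ bins, and discard the unused bin.
> 3. If $\sum_i k_i=n$, repack each pool $i$ with $n_i\ge1$ into $n_i$ bins, and call Trim on these $n$ bins.
> 4. Return the current allocation.

Call a round *quiet* if no level drops in it. The next bound does not depend on the sequence $(d_k)$.

**Lemma 4.** *At most $n$ quiet rounds can occur in succession.*

*Proof.* Count the bins that are not full. There are at most $n$ at the start of a round, and repacking creates none. In a quiet round the targets stay fixed. By Lemma 2(c) the discarded bin is unenvied, so it was not full, as otherwise a level would have dropped. Each quiet round therefore lowers the count. ∎

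*Proof of Theorem 1(1).* In a round we have $r=n_u+1\le k_u$, so $2r-1\le d_{k_u-1}$ and Lemma 3 applies. Levels drop at most $n(n+1)$ times in total. By Lemma 4 there are $O(n^3)$ rounds. Lemmas 2 and 3 give the query bound. Values are compared only with each other and with the numbers $V_i/d_k$, so the algorithm is strongly polynomial.

When the loop ends, $k_i\le n_i$ for every $i$, and hence $\sum_i k_i\le n$. If equality holds, then $k_i=n_i$ for every $i$, and Lemma 3 permits the repacking in Step 3. All $n$ bins are then full. By Lemma 2(b), one of them is unenvied after Trim, so some level drops.

In both cases the output has $\sum_i k_i\le n-1$. In particular no level equals $n+1$, so $v_i(A_i)\ge V_i/(2k_i+1)$. The output is EFX by (S1). Since $2k+1\le3^k$ for integers $k\ge0$,
$$\prod_i v_i(A_i)\ge3^{-\sum_i k_i}\prod_i V_i\ge3^{-(n-1)}\prod_i V_i.\qquad\blacksquare$$

### 5.3 An Improved Factor for Submodular and XOS Valuations

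The factor 3 arises because the last good added to a bin can nearly double its value. With supporting weights, only a few goods can cause a large overshoot, and we handle them separately.

*Proof of Theorem 1(2).* Set
$$d_1=2+\epsilon,\qquad d_2=3+2\epsilon,\qquad d_k=2k+1\quad\text{for } k=0 \text{ and } k\ge3.$$
This sequence is increasing, and $d_k\le(2+\epsilon)^k$ for all $k$. Call a good $g\in O_i$ *heavy* if $a_i(g)>\epsilon V_i/5$. Each pool has at most $5/\epsilon$ heavy goods.

Start from the initial state. While some agent $u$ has $n_u<k_u$, let $r=n_u+1$ and let $L$ be the set of unallocated heavy goods of $O_u$. There are three cases.

**Case 1: $k_u\notin\{2,3\}$.** Then $2r-1\le2k_u-1=d_{k_u-1}$. We perform a round using Lemma 3.

**Case 2: $k_u\in\{2,3\}$, and $u$ does not envy $L$.** Here
$$d_{k_u-1}=1+(k_u-1)(1+\epsilon)\le5.$$
Start with the $r$ disjoint sets consisting of $L$ and the $n_u$ bundles in pool $u$. Agent $u$ envies none of them, so each has $a_u$-weight below $\theta_u$. The remaining goods of $O_u$ are not heavy, so each has weight at most $\epsilon V_u/5\le\epsilon\theta_u$.

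Add these goods one at a time to sets whose weight is below $\theta_u$. Every set stays below $(1+\epsilon)\theta_u$. If some set ended below $\theta_u$, the sets would partition $O_u$, and we would have
$$V_u=a_u(O_u)<\big(1+(r-1)(1+\epsilon)\big)\theta_u\le d_{k_u-1}\theta_u=V_u.$$
So all $r$ sets reach weight $\theta_u$. They are full because $v_u\ge a_u$ on subsets of $O_u$. We perform a round with this repacking.

**Case 3: $k_u\in\{2,3\}$, and $u$ envies $L$.** Find an inclusion-minimal set $X\subseteq L$ that some agent envies. By monotonicity, one pass that tries to delete each good suffices. Let $j=u$ if $u$ envies $X$, and otherwise let $j$ be any agent who does.

Replace $A_j$ by $X$ and label $j$'s bin with pool $u$. Then reset every bin to equal its bundle. We call this a *swap*. Agent $j$ gains value and nobody loses any. Minimality of $X$ gives (S1), the choice of $j$ gives (S2), and (S3) persists.

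Values never decrease, so each pair $(j,X)$ occurs in at most one swap. Every such $X$ is a set of heavy goods from one pool. Hence there are at most $n^2 2^{5/\epsilon}$ swaps, in addition to at most $n(n+1)$ level drops. By Lemma 4, at most $n$ rounds pass without one of these events. The loop thus has $O(n^3 2^{5/\epsilon})$ iterations, each taking polynomial time.

At termination, $k_i\le n_i\le n$ for all $i$. The allocation is EFX, and
$$\prod_i v_i(A_i)\ge\prod_i\frac{V_i}{d_{k_i}}\ge(2+\epsilon)^{-n}\prod_i V_i.\qquad\blacksquare$$

## 6 Tight Intractability Results

We now show that the factor in Theorem 1(1) and the exponential dependence on $1/\epsilon$ in Theorem 1(2) are both necessary.

**Theorem 2.** *The following hold even when the given allocation $\mathcal O$ maximizes NSW.*

1. *Fix $n\ge2$ and $1\le\alpha<3^{1-1/n}$. For subadditive valuations, $\alpha$-Conversion is PLS-hard and requires $2^{\Omega(m)}$ value queries.*
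2. *For XOS valuations, $(2+\epsilon)$-Conversion requires $2^{\Omega(1/\epsilon)}$ value queries on instances with $O(1/\epsilon)$ agents and $O(1/\epsilon^2)$ goods.*

The reduction arranges the agents on a path. Each agent is interested in her own pool and in the next one. To gain substantially, she must keep more than half of her own pool. The first agent who does so leaves her predecessor at most $\ell$ goods of that pool, and EFX forces those goods to form a local maximum.

**The construction.** Take a Kneser instance $f$ with values in $(0,1)$, and a rational $\delta$ with $0<\delta\le1/(2\ell)$. Let $O_1$ consist of one good. Let $O_2,\dots,O_n$ be disjoint copies of $[2\ell+1]$, each carrying the function $f$.

Define $h_1(S)=|S\cap O_1|$. For $i\ge2$, we use one of two versions:
$$h_i(S)=\left\lceil\frac{|S\cap O_i|}{\ell}\right\rceil\quad\text{(version I)},\qquad h_i(S)=\frac{|S\cap O_i|}{\ell}\quad\text{(version II)}.$$
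Let $w_n=0$. For $i<n$, write $T=S\cap O_{i+1}$ and define
$$w_i(S)=\begin{cases}1+\delta f(T)&\text{if }|T|=\ell,\\ (1+\delta)\min\{|T|,\ell\}/\ell&\text{otherwise.}\end{cases}$$
Agent $i$'s valuation is $v_i=\max\{h_i,w_i\}$. A value query can be answered with at most one evaluation of $f$.

We will use three immediate facts.

- **(F1)** $w_i(S)\le1+\delta$ for all $S$.
- **(F2)** For $i<n$, $w_i(S)\le1$ if $|S\cap O_{i+1}|<\ell$.
- **(F3)** $h_i(S)\le1$ if $|S\cap O_i|\le\ell$.

Let $\lambda=3$ in version I and $\lambda=2+1/\ell$ in version II.

**Proposition 1.** *The valuations are subadditive in version I and XOS in version II. The allocation $\mathcal O$ maximizes NSW, and $\mathrm{NSW}(\mathcal O)=\lambda^{1-1/n}$.*

*Proof.* Put $\mu=(1+\delta)/\ell$. Adding a good of $O_{i+1}$ to $T$ raises $w_i$ by

- exactly $\mu$, if $|T|\le\ell-2$;
- an amount in $(\mu-\delta,\mu)$, if $|T|=\ell-1$;
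- an amount in $(0,\delta)$, if $|T|=\ell$;
- zero, if $|T|>\ell$.

Since $\mu\ge2\delta$, the function $w_i$ is monotone and submodular. The function $h_i$ is subadditive in version I and additive in version II. Both the subadditive class and the XOS class are closed under maxima. In version II, $h_i$ provides supporting weights that do not depend on $f$.

We have $V_1=1$. For $i\ge2$ we have $V_i=\lambda$, which is the largest value agent $i$ can obtain. So an allocation with higher NSW must give agent 1 more than 1. By (F2), she then holds at least $\ell$ goods of $O_2$, and by (F1) her value is at most $3/2$. Agent 2 holds at most $\ell+1$ goods of $O_2$. Her value is therefore at most $2$ in version I and at most $1+1/\ell$ in version II. Both bounds are at most $2\lambda/3$, so the product does not increase. ∎

**Proposition 2.** *Every EFX allocation $\mathcal A$ with $\mathrm{NSW}(\mathcal A)>1+\delta$ yields a local maximum of $f$, in polynomial time and without further queries.*

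*Proof.* Some agent has value above $1+\delta$. By (F1) and (F3), she holds more than $\ell$ goods of her own pool. Let $i$ be the least index with $|A_i\cap O_i|>\ell$. Since $|O_1|=1$, we have $i\ge2$. Put $j=i-1$. By the choice of $i$ and (F3), $h_j(A_j)\le1$.

Choose $F\subseteq A_i\cap O_i$ with $|F|=\ell+1$, and let $T=O_i\setminus F$. Every $\ell$-subset $T'$ of $O_i$ disjoint from $T$ is a proper subset of $A_i$. Hence EFX gives
$$v_j(A_j)\ge v_j(T')\ge1+\delta f(T')>1.$$
It follows that $v_j(A_j)=w_j(A_j)>1$. By (F2), agent $j$ holds at least $\ell$ goods of $O_i$. She holds none of $F$, so $A_j\cap O_i=T$ and $v_j(A_j)=1+\delta f(T)$. The displayed inequality now gives $f(T)\ge f(T')$ for every $\ell$-set $T'$ disjoint from $T$. ∎

*Proof of Theorem 2.* For (1), use version I with $\delta$ small enough that $(1+\delta)\alpha<3^{1-1/n}$. Every solution to $\alpha$-Conversion then has NSW above $1+\delta$. Since $m=1+(n-1)(2\ell+1)$, the claims follow from Proposition 2 and Lemma 1.

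For (2), assume $\epsilon\le1/5$. Use version II with $\ell=\lfloor1/(5\epsilon)\rfloor$, $n=8\ell$ and $\delta=1/(20\ell)$. Then
$$\ln\frac{\mathrm{NSW}(\mathcal O)}2=\ln\Big(1+\frac1{2\ell}\Big)-\frac{\ln\lambda}{8\ell}\ge\frac1{3\ell}-\frac{\ln3}{8\ell}>\frac3{20\ell}\ge\delta+\frac\epsilon2.$$
Thus $\mathrm{NSW}(\mathcal O)>(1+\delta)(2+\epsilon)$, and Proposition 2 and Lemma 1 apply again. ∎

## 7 Intractability of Bounded Charity

Theorem 1 limits the welfare lost by discarding goods. The bounded-charity theorem of [CKMS21] limits their number. The latter guarantee is intractable, even in a much weaker form.

**Theorem 3.** *For two agents with identical subadditive valuations, finding an EFX allocation with at most $\sqrt m/2$ unallocated goods is PLS-hard and requires $2^{\Omega(\sqrt m)}$ value queries. In particular, the same holds for EFX with bounded charity.*

*Proof.* Take an injective Kneser instance $f$ with values in $(0,1)$. Extend it to sets $X\subseteq[2\ell+1]$ of other sizes by
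$$f(X)=2^{-(2\ell+2)}\Big(1+\sum_{x\in X}2^{x-1}\Big).$$
Then $\varphi(X)=|X|+f(X)$ is injective and strictly monotone, with values in $(0,2\ell+2)$.

For each $x\in[2\ell+1]$, create a block $C_x$ of $4\ell+1$ goods. Thus $m=(2\ell+1)(4\ell+1)$ and $1\le\sqrt m/2\le2\ell$. For a set $S$ of goods, let
$$\operatorname{maj}(S)=\{x:|S\cap C_x|\ge2\ell+1\}.$$
The common valuation is $v(S)=2\ell+2+\varphi(\operatorname{maj}(S))$ for $S\ne\emptyset$. It is monotone. It is subadditive because its nonzero values are within a factor of 2 of each other.

Let $(A_1,A_2)$ be EFX with at most $2\ell$ unallocated goods. The sets $X=\operatorname{maj}(A_1)$ and $Y=\operatorname{maj}(A_2)$ are disjoint. Some block is fully allocated, so they are not both empty. Hence $X\ne Y$, and we may assume $\varphi(X)>\varphi(Y)$. Then $X\neq\emptyset$, so $|A_1|\ge3$, and EFX implies
$$\varphi\big(\operatorname{maj}(A_1\setminus\{g\})\big)\le\varphi(Y)<\varphi(X)\qquad\text{for all }g\in A_1.\tag{$*$}$$

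So removing any good changes $\operatorname{maj}(A_1)$. This means that $A_1$ contains exactly $2\ell+1$ goods of each block indexed by $X$, and no other goods. In every other block, agent 2 holds at least $(4\ell+1)-2\ell=2\ell+1$ goods. Therefore $Y=[2\ell+1]\setminus X$.

From $\varphi(X)>\varphi(Y)$ we get $|X|\ge\ell+1$. From $(*)$ we get $\varphi(X\setminus\{x\})\le\varphi(Y)$ for all $x\in X$, so $|X|-1\le|Y|$. Hence $|Y|=\ell$, and $f(Y)\ge f(X\setminus\{x\})$ for all $x\in X$. Thus $Y$ is a local maximum. Each value query uses at most one evaluation of $f$, so Lemma 1 completes the proof. ∎

## 8 Conclusion and Future Work

For all subadditive valuations, any allocation can be made exactly EFX in polynomial time at a constant loss in Nash welfare. The optimal loss is $3^{1-1/n}$. For submodular and XOS valuations, it can be brought arbitrarily close to the existential bound of 2.

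Two questions remain. For submodular valuations, we do not know whether the running time can be made polynomial in $1/\epsilon$. For additive valuations, which Theorem 3 does not cover, we do not know whether EFX with bounded charity can be computed in polynomial time for an arbitrary number of agents.
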